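\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Gbb}{{\mathbb{G}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\tP}{{\widetilde P}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Sym}{Sym}

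\title{The flat completion problem for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of plane curves over the punctured disc acquires new limits when its
members are moved by projective transformations. We determine all these
limits, for every family with finite stabilizer. This solves the flat
completion problem of Harris and Morrison for plane curves; Aluffi and Faber
had treated the isotrivial case. In fact we compute the limit of the
$\PGL(3)$-orbit closures as a {\em cycle.\/} Its components are orbit closures
read off from finitely many Newton polytopes and, from degree~$6$ on,
one-parameter families of orbits of unions of quadritangent conics.

For $r$-dimensional cycles of degree $d$ in $\Pbb^n$ we prove that the
corresponding limit has $O(d^{(r+1)(n-r)})$ components, counted with
multiplicity, and that this exponent is optimal.
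\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $\cC=\cC_t$ be a family of plane curves of degree $d$ over a punctured
disc. Applying to it a family $\alpha(t)$ of projective transformations does
not change the isomorphism class of its members, but may well change the limit
as $t\to0$. The {\em flat completion problem\/} of Harris and Morrison
(\cite{HM}, p.~138; see also \cite{AFI}, \S1) asks for all the flat limits of a
given family of embedded stable curves in $\Pbb^n$. Aluffi and Faber
\cite{AFI}, \cite{AFII} solved it for constant families of plane curves, a case
studied earlier by Ghizzetti \cite{Gh}.

In this article we solve the problem for all families of plane curves with
finite stabilizer. The curves may vary in moduli, and may be singular,
reducible, or nonreduced.

The limits of $\cC$ form the support of an $8$-dimensional cycle $\Lim(\cC)$ in
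the space $\Pbb^N$ of curves of degree $d$: the limit of the orbit closures of
the curves $\cC_t$, weighted by the order of the stabilizer. How orbit closures
behave in families is one of the questions raised in the introduction of
\cite{AFsmall}. Our main result, Theorem~\ref{main}, lists the components of
$\Lim(\cC)$ and their multiplicities. The components are of two kinds.

A {\em rigid\/} component is the orbit closure of a limit with finite
stabilizer. We construct finitely many coordinate systems from the branches of
$\cC$, and show that each such limit is given by a two-dimensional face of the
Newton polytope of $\cC$ in one of them.

A {\em moving\/} component has no dense orbit. It is swept out by the
translates of curves
$$x^{d-2S}\prod_{j=1}^S\left(xz-y^2-\gamma_j(P)\,x^2\right)\quad,$$
where $P$ varies on an auxiliary curve and the $\gamma_j$ are coefficients in
the expansions of the branches of $\cC$ in powers of $t$. The contribution of
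such a family to the multiplicity is $A\delta$. Here $A$ is twice the number of
affine automorphisms of the general tuple $[\gamma_j(P)]$, and $\delta$ is the
degree, onto its image, of the map taking $P$ to the affine class of this
tuple.

Some of our arguments work in every dimension (Theorem~\ref{general}). For a
family of $r$-cycles of degree $d$ in $\Pbb^n$, the general point of a
component of the limit has no $\Gbb_m$ in its stabilizer, and the
multiplicities of the components add up to at most $c_n\,d^{(r+1)(n-r)}$. The
exponent cannot be lowered. Thus the limit cycles of a family of curves in
$\Pbb^n$ fall into $O(d^{2n-2})$ irreducible families. For $n\ge3$ we do not
obtain a list as explicit as the one for plane curves.

The closest earlier work on nonconstant families is by Lee, Patel, and Tseng
\cite{LPT}. They find $\Lim(\cC)$ for several specific degenerations, such as
a curve acquiring nodes and cusps, lines splitting off, and a general quartic
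tending to a double conic. They exhibit components, and check that none is
missing by comparing degrees with the formulas of Aluffi and Faber (see
\cite{AF00}). The components in these degenerations are rigid. For general
arrangements of $d$ hyperplanes in $\Pbb^n$ the limits are governed by matroid
subdivisions (Kapranov \cite{Ka}, Keel and Tevelev \cite{KT}), and Speyer
\cite{Sp} bounds the number of pieces by $\binom{d-2}n$. Our bound extends this
order of growth to arbitrary hypersurfaces. The interpretation of the points of
a limit of orbit closures as limits of translates is standard in the theory of
Chow quotients, see Hu \cite{Hu}; Gotou \cite{Go} uses it to describe such
limits for rational self-maps of $\Pbb^1$. The models defined in \S\ref{stat}
are points of the Bruhat--Tits building, which Stern and Wewers \cite{SW} use to
find a {\em semistable\/} limit.

We comment briefly on the proofs. Every $\alpha(t)$ may be brought into lower
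triangular form, and it then singles out a disc on the $y$-axis over the field
of Puiseux series. The Abhyankar--Jung theorem controls the branches of $\cC$
over this disc. If the disc contains one of finitely many special values of
$y$, the limit is a union of concurrent lines or comes from a Newton polytope
in our list. If it does not, the limit consists of concurrent lines or of
quadritangent conics and their common tangent. The germs producing these conics
are modeled on the `marker germs of type~V' of Aluffi and Faber. Multiplicities
are found by counting the translates of $\cC$ in a general linear space, by
means of Hensel's lemma. The bound in higher dimension comes from choosing a
linear space whose equations involve only a jet of bounded order, an idea
suggested by the classical method of differential invariants.

\subsection{Two examples}\label{exas}
The terminology in these examples is explained in \S\ref{stat}.

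\begin{example}\label{exone}
Let $\cC_1$ be the family of sextics
$$(xz-y^2)(xz-y^2-tx^2)(xz-y^2-txy)=0\quad.$$
Its branches are $y^2$, $y^2+t$, $y^2+ty$, and we may take $\Delta=\{0,1\}$.
Two of the Newton models are rigid: those of $\alpha(0,1,0,2)$ and
$\alpha(1,1,2y-1+t,2)$. Both have the limit
$$\cX:\quad x^2(xz-y^2)(xz-y^2-xy)=0\quad,$$
whose stabilizer has order $2$. The only vertex is $D(0,0)$. There the three
branches agree modulo $t$, and their coefficients of $t$ are $0,1,Y$. This is a
moving truncation with $A=2$ and $\delta=6$. By Theorem~\ref{main},
$$\Lim(\cC_1)=4\,[\overline{\cO_\cX}]+12\,[Z]\quad,$$
where $Z$ is the closure of the set of all triples of quadritangent conics.

The moving component persists if the equation is multiplied by $x^{d-6}$ and
$t^4$ times a general form of degree $d$ is then added. So moving components
occur for families of nonsingular curves of every degree $d\ge6$.
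\qed\end{example}

\begin{example}\label{extwo}
Let $\cC_2$ be the family of quintics
$$y\,(xz-y^2)\left(xz-y^2-(x-ty)^2\right)=0\quad,$$
with $\Delta=\{0,1/t\}$. There are two Newton models. The first gives the curve
$\cX$ obtained by setting $t=0$, whose stabilizer has order $4$. The second
gives $(x+y)(xz-y^2)^2=0$, and is not rigid. As there are only two branches, no
truncation is moving. Hence $\Lim(\cC_2)=4\,[\overline{\cO_\cX}]$, and the
predegree of the orbit closure does not drop at $t=0$. Yet the family is not
equisingular: as $t\to 0$, a tacnode runs into the triple point $(0:0:1)$.
\qed\end{example}

\section{Statement of the results}\label{stat}

\subsection{Models, and the limit cycle}\label{prell}
Let $K=\bigcup_m\Cbb((t^{1/m}))$ be the field of Puiseux series, with valuation
$v$ and valuation ring $R$. Let $G=\PGL(n+1)$ and $e=\dim G$. We consider a
right action of $G$ on $\Pbb^N=\Pbb(E)$, induced by a representation $E$ of
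$\GL(n+1)$. For plane curves, $e=8$ and $E$ is the space of ternary forms of
degree $d$; if $\cC$ is defined by $F$, then $\cC\circ\alpha$ is defined by
$F(\alpha(x,y,z))$.

A {\em family\/} is a $K$-point $\cC$ of $\Pbb^N$, and $\lim\cC$ is its
specialization at $t=0$. A {\em germ\/} is an element $\alpha$ of $G(K)$. The
{\em limits\/} of $\cC$ are the points $\lim\cC\circ\alpha$. A {\em model\/} is
a coset $\Lambda=\alpha\,G(R)$; it determines the limit
$\cC_\Lambda=\lim\cC\circ\alpha$ up to projective equivalence. The model is
{\em rigid\/} if $\cC_\Lambda$ has finite stabilizer.

We always assume that the stabilizer of $\cC$ in $G(K)$ is finite. This holds
for families of stable plane curves, and of nonsingular plane curves of degree
at least $3$. The orbit $\cO_\cC\subset\Pbb^N_K$ then has dimension $e$. We let
$$\Lim(\cC)=\sum m_Z\,[Z]$$
be the specialization at $t=0$ of the cycle
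$|\Stab\cC|\cdot[\overline{\cO_\cC}]$. Its degree is the {\em predegree\/} of
$\cC$, in the terminology of \cite{AF00}. Its support is the set of all limits
of $\cC$ (see \S\ref{counting}).

\subsection{Newton models and truncations}\label{data}
Now let $\cC$ be a family of plane curves, and choose any coordinates. Write
$$F(1,y,z)=\varphi(y)\prod_j(z-f_j)\quad,$$
with $\varphi\in K[y]$. The algebraic functions $f_j$ of $y$, listed with
multiplicities, are the {\em branches\/} of $\cC$.

Fix a finite set $\Delta\subset K$, with at least two elements, containing the
roots of $\varphi$ and having the following property. For $y_0\notin\Delta$,
the affine line $y=y_0$ meets the support of $\cC$ transversally, at
nonsingular points which are not inflection points of nonlinear components.

For $a\in K$ and $b\in\Qbb$, let $D(a,b)$ be the disc
$\{y\in K: v(y-a)\ge b\}$. For $h\in K[y]$, let $v_{a,b}(h)$ be the least
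valuation of a coefficient of the polynomial $h(a+t^bY)$. Given also
$h=h_0+h_1y\in K[y]$ and $c\in\Qbb$, put
$$\alpha(a,b,h,c)=\begin{pmatrix}
1&0&0\\ a&t^b&0\\ h(a)&h_1t^b&t^c
\end{pmatrix}\quad.$$
Column operations over $R$ show that every model contains a germ of this form.
Two such germs $\alpha(a,b,h,c)$, $\alpha(a',b',h',c')$ give the same model if
and only if
\begin{equation}\label{same}
D(a,b)=D(a',b')\,,\qquad c=c'\,,\qquad v_{a,b}(h-h')\ge c\quad.
\end{equation}
We call $D(a,b)$ the disc of the model.

A {\em vertex\/} is a disc $D(a,v(a-p))$, where $a\ne p$ are in $\Delta$. An
{\em edge\/} is a pair $(a,I)$, where $a\in\Delta$ and $I$ is one of the open
intervals into which the numbers $v(a-p)$, $p\in\Delta\smallsetminus\{a\}$,
divide the real line. There are finitely many vertices and edges.
\smallskip

{\bf Expansions along an edge.} On the annulus $v(y-a)\in I$ each branch $f_j$
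is a Laurent series in a root of $y-a$, with coefficients in $K$
(Lemma~\ref{branches}). Let $\ell_j\in K[y]$ be the sum of its terms of degree
$0$ and $1$ in $y-a$, and write
\begin{equation}\label{newton}
F\bigl(1,\,a+Y,\,\ell_j(a+Y)+Z\bigr)=\sum F_{kl}\,Y^kZ^l\quad.
\end{equation}
The limit of $\cC\circ\alpha(a,b,\ell_j,c)$ is obtained by keeping the terms
for which $v(F_{kl})+kb+lc$ is least, replacing each $F_{kl}$ by its leading
coefficient, and homogenizing to degree $d$.

\begin{defin}
The model of $\alpha(a,b,\ell_j,c)$ is a {\em Newton model\/} if $b$ is in the
closure of $I$ and the exponents $(k,l)$ of these terms are not collinear.
\end{defin}

Such a pair $(b,c)$ is determined by a two-dimensional lower face of the convex
hull of the points $(k,l,v(F_{kl}))$. So there are finitely many Newton models.
\smallskip

{\bf Expansions at a disc.} For each disc $D$ meeting $\Delta$, fix a center
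$a\in\Delta$, write $D=D(a,b)$, and put $y=a+t^bY$. By Puiseux's theorem the
branches expand as
$$f_j=\sum_\nu f_{j,\nu}(Y)\,t^\nu\quad,$$
with coefficients in an algebraic closure $\Omega$ of $\Cbb(Y)$. A {\em
truncation\/} at $D$ is a pair $\tau=(g,c)$, where $c\in\Qbb$ and
$g=\sum_{\nu<c}f_{j,\nu}t^\nu$ for some $j$, such that $g''=d^2g/dY^2$ is not
zero. We identify truncations which are conjugate under the Galois group of
$\Omega$ over $\Cbb(Y)$. A truncation determines the following data:
\begin{itemize}
\item the set $J$ of indices $j$ with $f_j\equiv g$ modulo $t^c$, its
cardinality $S$, and the coefficients $\gamma_j=f_{j,c}$ for $j\in J$;
\item the leading term $2\theta\,t^\kappa$ of $g''$, where $\theta\in\Omega$
and $\kappa<c$;
\item the normalization $\Gamma_\tau$ of $U$ in the field generated over
$\Cbb(Y)$ by the coefficients of $g$. Here $U\subset\Abb^1$ is the complement
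of the set of residues of the elements $t^{-b}(p-a)$, $p\in\Delta\cap D$.
\end{itemize}
The function $\theta$ and the symmetric functions of the $\gamma_j$ are
rational functions on $\Gamma_\tau$. We will see that they are regular, and
that $\theta$ has no zeros. For $P\in\Gamma_\tau$ we thus have an unordered
$S$-tuple $[\gamma_j(P)]$, and a curve
\begin{equation}\label{conics}
\cX_P:\quad x^{d-2S}\prod_{j\in J}
\left(xz-\theta(P)\,y^2-\gamma_j(P)\,x^2\right)=0\quad.
\end{equation}

\begin{defin}
The truncation $\tau$ is {\em moving\/} if one of the ratios
$(\gamma_i-\gamma_j)/(\gamma_i-\gamma_k)$, with $\gamma_i\ne\gamma_k$, is not
constant. In this case, $Z_\tau$ is the closure of the union of the orbits of
the curves $\cX_P$. For a general point $P_0$ of $\Gamma_\tau$, we let $A_\tau$
be twice the number of affine transformations of $\Abb^1$ preserving
$[\gamma_j(P_0)]$, and $\delta_\tau$ be the number of points $P$ for which
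$[\gamma_j(P)]$ is affinely equivalent to $[\gamma_j(P_0)]$.
\end{defin}

At a given disc there are finitely many moving truncations, since $c$ must be
the order of a difference of two branches.

\subsection{The main theorem}\label{multstat}

\begin{theorem}\label{main}
Let $\cC$ be a family of plane curves with finite stabilizer. Then every rigid
model is a Newton model, and
$$\Lim(\cC)=\sum_\Lambda|\Stab\cC_\Lambda|\cdot[\overline{\cO_{\cC_\Lambda}}]
\;+\;\sum_\tau A_\tau\,\delta_\tau\cdot[Z_\tau]\quad,$$
where $\Lambda$ ranges over the distinct rigid Newton models, and $\tau$ over
the moving truncations at the vertices. In particular, a curve is a limit of
$\cC$ if and only if it belongs to one of the varieties on the right.
\end{theorem}

Several terms may involve the same component. The curves in the boundary of the
orbit of $\cC_\Lambda$ are determined in \cite{AFI}, Theorem~1.1, and the
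curves in $Z_\tau$ are listed in Lemma~\ref{closure} below.

\begin{corol}\label{cor}
Let $\cC$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] If $d\le5$, every component of $\Lim(\cC)$ is an orbit closure. For
each $d\ge6$ there are families for which this fails.
\item[(b)] Assume that $\lim\cC$ has finite stabilizer. Then $\cC$ and
$\lim\cC$ have the same predegree if and only if there is just one rigid Newton
model, and there is no moving truncation at a vertex.
\end{itemize}
\end{corol}

Indeed, a moving truncation has $S\ge3$, so that $d\ge6$; together with
Example~\ref{exone}, this gives (a). Part (b) follows by taking degrees. Aluffi
and Faber ask which deformations preserve the multiplicities entering their
formula for the predegree (\cite{AFII}, \S1). Part (b) answers the
corresponding question for the predegree itself, and Example~\ref{extwo} shows
that equisingularity is not necessary.

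\subsection{Higher dimension}\label{higher}
We view an effective $r$-cycle of degree $d$ in $\Pbb^n$, $0\le r<n$, as a
point of a projective space by means of its Chow form. This is a form of degree
$d$ on the Grassmannian of $(n-r-1)$-planes.

\begin{theorem}\label{general}
Let $\cC$ be a family of such cycles, with finite stabilizer, and let
$k=(r+1)(n-r)$.
\begin{itemize}
\item[(a)] If $\cX$ has finite stabilizer, the multiplicity of
$\overline{\cO_\cX}$ in $\Lim(\cC)$ is $|\Stab\cX|$ times the number of models
$\Lambda$ with $\cC_\Lambda$ projectively equivalent to $\cX$.
\item[(b)] The stabilizer of a general point of any component of $\Lim(\cC)$
has unipotent identity component.
\item[(c)] We have
$$\sum m_Z\;\le\;\binom ek\,(2e)^{e-k}\,(n-r)^k\cdot d^{\,k}\quad.$$
In particular, this is a bound for the number of rigid models.
\item[(d)] For each $d\ge 2k+2$ there is a family with at least
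$\binom{\lfloor d/2\rfloor}k$ rigid models.
\end{itemize}
\end{theorem}

Parts (a) and (b) are proved in \S\ref{rigid}, for an arbitrary representation
$E$. So they also apply to Hilbert points, that is, to flat limits of
subschemes. Theorem~\ref{main} is proved in \S\S\ref{germs}--\ref{moving}, and
parts (c) and (d) in \S\ref{number}.

\section{Rigid components, and stabilizers}\label{rigid}

\subsection{Counting germs}\label{counting}
After replacing $t$ by a root, we may assume that $\cC$ is defined over
$\Cbb((t))$. Let $\cY$ be the closure of $\cO_\cC$ in $\Pbb^N$ over
$\Cbb[[t]]$. It is integral and flat, of relative dimension $e$, and
$\Lim(\cC)=|\Stab\cC|\cdot[\cY_0]$, where $\cY_0$ is the special fiber. Each
closed point of $\cY_0$ lies on an integral curve in $\cY$ meeting the dense
open set $\cO_\cC$. Hence these points are precisely the limits of $\cC$. Since
$G$ is connected, each component $Z$ of $\cY_0$ is $G$-invariant.

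Let $\cB\subset\cY$ be the closure of the boundary of $\cO_\cC$. Its special
fiber has dimension less than $e$. We denote by $Z^\circ$ the dense, open,
$G$-invariant set of nonsingular points of $Z$ which lie neither on $\cB$ nor
on another component of $\cY_0$.

\begin{lemma}\label{count}
Let $H\subset\Pbb^N$ be a linear subspace of codimension $e$, defined over
$\Cbb$, which meets $Z$ transversally at a point $\cX\in Z^\circ$. Then the
solutions $\alpha\in G(K)$ of the equations $\cC\circ\alpha\in H$ which satisfy
$\lim\cC\circ\alpha=\cX$ are isolated. Their number, counted with
multiplicities, is $m_Z$.
\end{lemma}

\begin{proof}
The function $t$ and the $e$ equations of $H$ form a system of parameters of
$\cY$ at $\cX$. We compute their intersection multiplicity in two orders
(\cite{Fu}, \S2.4 and Chapter~20). Cutting first by $t$ gives the coefficient
of $Z$ in $[\cY_0]$, by transversality. Cutting first by $H$ gives the number
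of $K$-points of $\cY\cap H$ specializing to $\cX$, with multiplicities. These
points are in $\cO_\cC$, since $\cX\notin\cB$. Finally, the orbit map
$G\to\cO_\cC$ is \'etale of degree $|\Stab\cC|$.
\end{proof}

By a {\em chart\/} we mean a nonsingular complex variety $V$ of dimension $e$,
together with a morphism $\beta:V_K\to G_K$ such that $\cC\circ\beta$ extends
to a morphism $\psi:V_R\to\Pbb^N_R$. We write $\psi_0:V\to\Pbb^N$ for the
special fiber of $\psi$.

\begin{lemma}\label{hensel}
Assume that $\psi_0(q)\in H$, and that $\psi_0$ is transversal to $H$ at $q$.
Then $q$ has exactly one lift $\tilde q\in V(R)$ with
$\cC\circ\beta(\tilde q)\in H$. The solution $\beta(\tilde q)$ has
multiplicity~$1$.
\end{lemma}

\begin{proof}
The scheme $\psi^{-1}(H)$ is \'etale over the henselian ring $R$ at $q$, which
gives the first assertion. Moreover $\psi$ is transversal to $H$ at $\tilde q$.
Over $K$ it factors through the orbit map, so the orbit map is transversal to
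$H$ at $\beta(\tilde q)$.
\end{proof}

\subsection{Multiplicities of rigid components}
We prove Theorem~\ref{general}~(a). Lower bounds of this kind appear in
\cite{LPT}, \S2, and in \cite{Go}, \S3.

We may assume that $\cX$ is a limit. Then $Z=\overline{\cO_\cX}$ has dimension
$e$, so it is a component, and $\cX\in Z^\circ$. Choose $H$ transversal to $Z$
at $\cX$. In each model $\Lambda$ with $\cC_\Lambda$ equivalent to $\cX$,
choose a germ $\alpha_\Lambda$ with limit $\cX$. Then $V=G$ and
$\beta(\sigma)=\alpha_\Lambda\sigma$ define a chart, with
$\psi_0(\sigma)=\cX\circ\sigma$. The germs in $\Lambda$ with limit $\cX$
correspond to the lifts to $G(R)$ of the elements of $\Stab\cX$. By
Lemma~\ref{hensel}, exactly $|\Stab\cX|$ of them are solutions of
$\cC\circ\alpha\in H$, each with multiplicity~$1$. Lemma~\ref{count} gives the
statement.\qed

\subsection{Stabilizers of general limits}
The proof of Theorem~\ref{general}~(b) uses a slice to the orbit, in the manner
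of Luna's slice theorem. Let $\cX=[F_0]\in Z^\circ$ be a point whose orbit has
the largest dimension occurring in $Z$. We have to show that $\Stab\cX$ does
not contain a copy of $\Gbb_m$.

Assume that it does. Lift this subgroup to an action $\rho$ of $\Gbb_m$ on $E$,
twisted by a character so as to fix $F_0$. The tangent space $E_1$ at $F_0$ to
the cone over $\cO_\cX$ is $\rho$-invariant; let $E_2$ be an invariant
complement. Replacing $\cC$ by a translate, we may represent it by a vector
$F\in E\otimes R$ reducing to $F_0$. The map
$$\Gbb_m\times\GL(n+1)\times E_2\to E\,,\qquad
(\lambda,\sigma,F')\mapsto\lambda\,(F_0+F')\circ\sigma$$
is smooth at $(1,1,0)$. By Hensel's lemma we may therefore assume, after a
further translation and scaling, that $F=F_0+F'$, where $F'\in E_2\otimes R$
has positive valuation.

Let $F'=\sum F'_i$ be the decomposition by weights. Since $\Stab\cC$ is finite,
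some $F'_i$ with $i\ne0$ is nonzero. Inverting $\rho$ if necessary, we may take
$i<0$. Let $s>0$ be the minimum of $v(F'_i)/|i|$ over all $i<0$. Then
$$\rho(t^s)F=F_0+\sum t^{is}F'_i$$
reduces to a vector $F_1=F_0+F''$, where $F''\in E_2$ is nonzero and has only
negative weights. Thus $\cX_1=[F_1]$ is a limit of $\cC$, and $\cX$ is in the
closure of its orbit. As $Z$ is the only component containing $\cX$, we have
$\cX_1\in Z$.

The cone over $\cO_\cX$ meets $F_0+E_2$ transversally at $F_0$, which is
therefore an isolated point of the intersection. The vectors $\rho(\lambda)F_1$
lie in $F_0+E_2$, differ from $F_0$, and tend to $F_0$ as $\lambda\to\infty$.
Hence $\cX_1\notin\cO_\cX$. So $\cX$ is in the boundary of the orbit of
$\cX_1$, and this orbit has larger dimension than $\cO_\cX$. This contradicts
the choice of $\cX$.\qed

\section{Branches, and marker germs}\label{germs}

In this section and the next, $\cC$ is a family of plane curves. As in
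\cite{AFI}, a {\em star\/} is a curve supported on concurrent lines. The
stabilizer of a star contains a copy of $\Gbb_m$.

\subsection{Expansions of the branches}\label{expansions}
We use the following case of the Abhyankar--Jung theorem (\cite{PR},
Theorem~1.3). {\em If the discriminant of a monic polynomial over $\Cbb[[u,w]]$
is $u^iw^j$ times a unit, then its roots lie in $\Cbb[[u^{1/m},w^{1/m}]]$ for
some $m$. If $i=0$, they lie in $\Cbb[[u,w^{1/m}]]$.}

We apply it to two kinds of rings $\cA$ containing $K[y]$.
\begin{itemize}
\item[(i)] Let $(a,I)$ be an edge, with $I=(b_-,b_+)$. Put $u=t^{-b_-}(y-a)$
and $w=t^{b_+}/(y-a)$; if $b_-=-\infty$ put $u=t$ instead, and if $b_+=\infty$
put $w=t$. (At least one endpoint is finite.) Let
$$\cA=\bigcup_m\Cbb[[u^{1/m},w^{1/m}]][1/uw]\quad.$$
Its elements are series in monomials $t^\nu(y-a)^k$.
\item[(ii)] Let $D$ be a disc meeting $\Delta$, with $Y$ and $U$ as in
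\S\ref{data}, and let $\eta\in U$. Put $u=Y-\eta$ and $w=t$, and let
$$\cA=\bigcup_m\Cbb[[u,t^{1/m}]][1/t]\quad.$$
\end{itemize}
A unit of $\cA$ is the product of a power series with nonzero constant term and
a monomial. In case (ii) the monomial is a power of $t$.

\begin{lemma}\label{branches}
In both cases $F(1,y,z)=\varphi\prod(z-f_j)$ with $f_j\in\cA$. The polynomial
$\varphi$, the nonzero differences $f_i-f_j$, and the nonzero second
derivatives $f_j''$ are units of $\cA$.
\end{lemma}

\begin{proof}
For $p\in\Delta$, the element $y-p$ is a unit. In case (ii) this follows from
the definition of $U$. In case (i) it is clear for $p=a$. Otherwise either
$v(p-a)\ge b_+$ or $v(p-a)\le b_-$, and we write accordingly
$$y-p=(y-a)\bigl(1-(p-a)t^{-b_+}w\bigr)\quad\text{or}\quad
y-p=(a-p)\Bigl(1+\frac{t^{b_-}}{a-p}\,u\Bigr)\quad.$$
So every nonzero rational function of $y$ with no zeros or poles in
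$K\smallsetminus\Delta$ is a unit. By the choice of $\Delta$, this applies to
$\varphi$, to the product of the squared differences of the distinct branches,
and to the product of their nonzero second derivatives.

The monic polynomial whose roots are the distinct branches has coefficients in
$K[y][1/\varphi]\subset\cA$. Multiply its roots by a monomial so that the
coefficients become power series. The Abhyankar--Jung theorem then shows that
the branches lie in $\cA$. Since $d/dy$ acts on $\cA$, so do their second
derivatives. Finally, a factor of a unit is a unit.
\end{proof}

Case (i) provides the expansions along an edge used in \S\ref{data}.

Case (ii) gives information on the expansions at $D$. The Galois group of
$\Omega$ permutes the branches, so the coefficients $f_{j,\nu}$ generate a
finite Galois extension of $\Cbb(Y)$. Expand them in powers of $u$ at a place
of this extension over $\eta\in U$. We obtain the roots of $F(1,y,z)$ in a
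field containing $\cA$, and these must be the roots given by the lemma. Hence
the extension is unramified over $U$, and all $f_{j,\nu}$ are regular over $U$.
Further, the leading coefficients of the nonzero $f_i-f_j$ and $f_j''$ have no
zeros over $U$. This justifies the definition of $\cX_P$. It also shows that
$\Gamma_\tau\to U$ is finite and \'etale, and that its points over $\eta$
correspond bijectively to the expansions in $\cA$ of the conjugates of $g$.

\subsection{Models whose disc meets $\Delta$}

\begin{prop}\label{ontree}
Consider the models whose disc meets $\Delta$. Their limits, other than stars,
lie in finitely many orbits. The rigid ones are Newton models.
\end{prop}

\begin{proof}
Represent the model by $\alpha=\alpha(a,b,h,c)$ with $a\in\Delta$. Choose an
edge $(a,I)$ with $b$ in the closure of $I$, and let $\cA$ be the ring (i).
Give the monomial $t^\nu(y-a)^k$ the weight $\nu+kb$. Then $u$ and $w$ have
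nonnegative weight, so the least weight of a term defines a valuation on $\cA$.
It extends $v_{a,b}$, and we denote it in the same way.

In the affine plane, $\cC\circ\alpha$ is obtained from
\begin{equation}\label{product}
\varphi\cdot\prod_j\bigl(t^cz-(f_j-h)\bigr)
\end{equation}
by substituting $a+t^by$ for $y$. If $v_{a,b}(f_j-h)<c$ for all $j$, then the
part of least weight of each factor does not involve $z$, and the limit is a
star.

Otherwise $v_{a,b}(f_j-h)\ge c$ for some $j$. Now $\ell_j-h$ is the sum of the
terms of $f_j-h$ of degree $0$ and $1$ in $y-a$. Therefore
$v_{a,b}(\ell_j-h)\ge c$, and by \eqref{same} the model is that of
$\alpha(a,b,\ell_j,c)$. The limit is then determined by a subset of the terms
of one of the finitely many polynomials \eqref{newton}. If the exponents of
these terms are collinear, a one-dimensional diagonal torus fixes the limit,
and the model is not rigid.
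\end{proof}

\subsection{Models whose disc misses $\Delta$}
Let $\tau=(g,c)$ be a truncation at a disc $D=D(a,b)$, and let
$\tP\in\Gamma_\tau(R)$, with reduction $P$. Put $a'=a+t^b\,Y(\tP)$; we call
$a'$ the $y$-coordinate of $\tP$. Let $h\in K[y]$ be the tangent to $g$ at
$\tP$, defined by
$$h(a+t^bY)=g(\tP)+g'(\tP)\,\bigl(Y-Y(\tP)\bigr)\quad.$$
The {\em marker germ\/} of $\tau$ at $\tP$ is
$$\alpha_\tau(\tP)=\alpha\Bigl(a',\;b+\frac{c-\kappa}2,\;h,\;c\Bigr)\quad.$$
Its disc misses $\Delta$, and $D$ is the smallest disc which contains $a'$ and
meets $\Delta$.

\begin{prop}\label{offtree}
{\rm (a)} The limit of $\cC\circ\alpha_\tau(\tP)$ is $\cX_P$, and the order in
$t$ of $F\circ\alpha_\tau(\tP)$ does not depend on $\tP$.

{\rm (b)} Let $\Lambda$ be a model whose disc misses $\Delta$ and whose limit
is not a star. Let $a'$ be a point of this disc, and let $D$ be the smallest
disc which contains $a'$ and meets $\Delta$. Then there are a unique truncation
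$\tau$ at $D$ and a unique $\tP\in\Gamma_\tau(R)$ with $y$-coordinate $a'$,
such that $\alpha_\tau(\tP)\in\Lambda$.
\end{prop}

\begin{proof}
Consider any germ $\alpha=\alpha(a',b',h,c)$ whose disc misses $\Delta$, and
let $D=D(a,b)$ be as in (b). Then $b<b'$, and $a'=a+t^b\tilde\eta$, where
$\tilde\eta\in R$ has residue $\eta\in U$. Let $\cA$ be the ring (ii) for
$\eta$. The affine equation of $\cC\circ\alpha$ is obtained from
\eqref{product} by the substitution
$$u=(\tilde\eta-\eta)+t^{b'-b}y\quad.$$
We write $f^*$ for the result of this substitution in $f\in\cA$. It is a series
in $t$ whose coefficients are polynomials in $y$. Both summands on the right
have positive order. Hence, if $f$ is a unit, then $f^*$ has the same order as
$f$ and has a {\em constant\/} leading coefficient.

(a) Take $\alpha=\alpha_\tau(\tP)$, and expand $g$ at $P$. Since
$\kappa+2(b'-b)=c$, Taylor's formula gives
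$$(g-h)^*=\theta(P)\,y^2\,t^c+\text{terms of higher order}\quad.$$
For $j\in J$, the corresponding factor of \eqref{product} therefore has leading
term $(z-\theta(P)y^2-\gamma_j(P))\,t^c$. For $j\notin J$ and $i\in J$, the
difference $f_j-f_i$ is a unit of order less than $c$. So the $j$-th factor has
that same order, and a constant leading coefficient. The factor $\varphi$ is a
unit as well. Multiplying and homogenizing gives both assertions.

(b) Take $\alpha\in\Lambda$. Let $J$ be the set of $j$ for which $(f_j-h)^*$
has order at least $c$. If $J$ were empty, the limit would not involve $z$, and
would be a star. So we may fix $i\in J$. As nonzero differences of branches are
units, $J$ consists of the $j$ with $f_j\equiv f_i$ modulo $t^c$, and the
factors with $j\notin J$ have constant leading coefficients. The affine
equation of the limit is thus of the form
$$\prod_{j\in J}\bigl(z-q(y)-c_j\bigr)\,,\qquad c_j\in\Cbb\quad,$$
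where $q(y)$ is the coefficient of $t^c$ in $(f_i-h)^*$. The limit is not a
star, so $q''\ne0$. On the other hand,
$$\frac{d^2}{dy^2}(f_i-h)^*=t^{2(b'-b)}\Bigl(\frac{d^2f_i}{dY^2}\Bigr)^*\quad.$$
It follows that $d^2f_i/dY^2$ is nonzero, hence a unit, and that its order
$\kappa$ satisfies $\kappa+2(b'-b)=c$.

Let $g\in\cA$ be the part of $f_i$ of order less than $c$. Since $\kappa<c$,
the order of $g''$ is $\kappa$. By \S\ref{expansions}, $g$ is the expansion of
a unique truncation $\tau$ at a unique point $P\in\Gamma_\tau$ over $\eta$. This
point has a unique lift $\tP$ with $Y(\tP)=\tilde\eta$. The series $(g-h)^*$
has order at least $c$, and so does its part of degree at most $1$ in $y$. That
part is the difference between the tangent to $g$ at $\tP$ and $h$. By
\eqref{same}, $\alpha_\tau(\tP)\in\Lambda$.

For uniqueness, note that $\Lambda$ determines $c$ and $J$, and hence the
expansion $g\in\cA$.
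\end{proof}

\section{Moving components}\label{moving}

\subsection{Quadritangent conics}\label{quadri}
We recall the symmetries of the curves \eqref{conics}, cf.~\cite{AFsmall},
\S4.1. By rescaling $y$ we may assume $\theta(P)=1$. Put $\omega=z-y^2$ in the
affine plane. For $\lambda\ne0$, the maps
\begin{equation}\label{group}
(y,\omega)\mapsto(\lambda y+s,\;\lambda^2\omega+s')
\end{equation}
are projective transformations. The translations
$(y,\omega)\mapsto(y+s,\omega)$ fix $\cX_P$, so its stabilizer is infinite.

Assume that the $\gamma_j(P)$ are not all equal. A projective equivalence
between two such curves preserves the point $(0:0:1)$, the line $x=0$, and the
pencil of conics $\omega=\text{const}$. It is therefore of the form
\eqref{group}. It follows that the curves are equivalent if and only if their
tuples are affinely equivalent. It also follows that the identity component of
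the stabilizer is the group of translations, and that the number of components
is twice the number of affine automorphisms of the tuple. The orbit has
dimension $7$.

\begin{lemma}\label{finite}
Consider all truncations, at all discs meeting $\Delta$, except for the moving
truncations at vertices. The corresponding curves $\cX_P$ lie in finitely many
orbits.
\end{lemma}

\begin{proof}
Distinct functions $\gamma_j$ take distinct values at each point over $U$, by
\S\ref{expansions}. The orbit of $\cX_P$ is determined by the multiplicities in
the tuple, together with the values at $P$ of the ratios
$(\gamma_i-\gamma_j)/(\gamma_i-\gamma_k)$ for pairwise distinct
$\gamma_i,\gamma_j,\gamma_k$. So it suffices to show that these ratios take
finitely many values.

At the vertices, finitely many truncations have three distinct $\gamma_j$, and
the ratios are constant for those which are not moving.

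If $D(a,b)$ is not a vertex, then $b\in I$ for an edge $(a,I)$. The expansions
at this disc are obtained from those in the ring (i) by setting $y-a=t^bY$; this
is legitimate because $u$ and $w$ then have positive order in $t$. By
Lemma~\ref{branches}, the leading coefficient of a nonzero difference $f_i-f_j$
is a monomial $c_{ij}Y^{k_{ij}}$, which depends only on the edge. If
$\gamma_i,\gamma_j,\gamma_k$ are pairwise distinct, their differences are three
such monomials, and one is the sum of the other two. So the three exponents
agree, and the ratio is the constant $c_{ij}/c_{ik}$.
\end{proof}

\subsection{The list of components}
By Proposition~\ref{offtree} and \S\ref{quadri}, a model whose disc misses
$\Delta$ is not rigid. By Proposition~\ref{ontree}, all rigid models are
therefore Newton models. Theorem~\ref{general}~(a) now shows that the first sum
in Theorem~\ref{main} accounts for the components with a dense orbit, with the
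correct multiplicities.

Let $\tau$ be a moving truncation at a vertex. The curves $\cX_P$ are limits of
$\cC$, and they meet infinitely many orbits of dimension $7$. So the
irreducible variety $Z_\tau$ has dimension $8$. It is a component of
$\Lim(\cC)$ with no dense orbit.

Conversely, let $Z$ be a component with no dense orbit, and let $\cX\in Z$ be
general. By Theorem~\ref{general}~(b), $\cX$ is not a star. Neither does it
belong to the finitely many orbits of Proposition~\ref{ontree} and
Lemma~\ref{finite}. By Proposition~\ref{offtree} we conclude:
\begin{itemize}
\item[$(*)$] {\em every model with limit equivalent to $\cX$ contains a marker
germ of a moving truncation at a vertex.}
\end{itemize}
As $\cX$ lies on no other component, each of these truncations has $Z_\tau=Z$.

\subsection{End of the proof of the main theorem}
It remains to prove the following.

\begin{prop}\label{movingmult}
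If $Z$ has no dense orbit, then $m_Z=\sum A_\tau\delta_\tau$, where the sum is
over the moving truncations $\tau$ at vertices such that $Z_\tau=Z$.
\end{prop}

\begin{proof}
Let $o=(1:0:0)$, and let $W\subset G$ be the nonsingular $7$-dimensional
variety of all $\sigma$ such that $\sigma(o)$ has the form $(1:0:\ast)$. For
each $\tau$ in the sum, put
$$V_\tau=\Gamma_\tau\times W\,,\qquad
\beta_\tau(\tP,\sigma)=\alpha_\tau(\tP)\,\sigma\quad.$$
The entries of $\alpha_\tau$ are regular functions on $\Gamma_\tau$ with
coefficients in $K$. By Proposition~\ref{offtree}~(a), after dividing
$F\circ\alpha_\tau$ by a fixed power of $t$ we obtain regular functions with
coefficients in $R$, whose reductions have no common zero. So
$(V_\tau,\beta_\tau)$ is a chart, with $\psi_0(P,\sigma)=\cX_P\circ\sigma$.

Let $\cX\in Z$ be general. In particular $(*)$ holds, and $o$ is not on the
common tangent of the conics in $\cX$.

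We first count the fiber of $\psi_0$ over $\cX$. There are $\delta_\tau$ points
$P$ with $\cX_P$ equivalent to $\cX$. For each of them, the $\sigma\in G$ with
$\cX_P\circ\sigma=\cX$ form $A_\tau$ cosets of the group of translations. All
these $\sigma$ take $o$ to a point off the line $x=0$. The translations act
simply transitively on the $y$-coordinate of this point, so each coset contains
exactly one element of $W$. Thus $\psi_0:V_\tau\to Z$ is dominant of degree
$A_\tau\delta_\tau$. It is \'etale over $\cX$, since $\cX$ is general.

Next, we claim that every germ $\alpha$ with limit $\cX$ equals
$\beta_\tau(\tP,\sigma)$ for exactly one $\tau$ and one point
$(\tP,\sigma)\in V_\tau(R)$. By $(*)$, $\alpha$ is the product of a marker germ
and an element $\sigma\in G(R)$. The reduction of $\sigma$ takes $o$ off the
line $x=0$. Hence $\alpha(o)$ is a point of the affine plane, and its
$y$-coordinate $a'$ lies in the disc of the model of $\alpha$. In any
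factorization $\alpha=\alpha_\tau(\tP)\sigma$ with $\sigma\in G(R)$, the
condition $\sigma\in W(R)$ says precisely that $\tP$ has $y$-coordinate $a'$.
The claim now follows from Proposition~\ref{offtree}~(b).

Finally, choose $H$ transversal to $Z$ at $\cX$. By the claim and
Lemma~\ref{hensel}, there are exactly $\sum A_\tau\delta_\tau$ germs with limit
$\cX$ and with $\cC\circ\alpha\in H$, each of multiplicity $1$. By
Lemma~\ref{count}, this number is $m_Z$.
\end{proof}

This proves Theorem~\ref{main}. To complete the list of limits, we describe all
the points of $Z_\tau$. Let $T_\tau\subset\Sym^S\Pbb^1$ be the closure of the
set of affine images of the tuples $[\gamma_j(P)]$.

\begin{lemma}\label{closure}
The variety $Z_\tau$ consists of the curves
$$L^{d-2S'}\prod_{i=1}^{S'}(Q-c_iL^2)=0\quad,$$
where $[c_1,\dots,c_{S'},\infty,\dots,\infty]\in T_\tau$, $L$ is a nonzero
linear form, and $Q$ is a quadratic form, linearly independent of $L^2$, whose
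restriction to $L=0$ is a square.
\end{lemma}

\begin{proof}
The pairs $(L,Q)$ form an irreducible variety, whose general element is a
nonsingular conic with a tangent line. The formula defines a morphism on the
product of this variety with $T_\tau$, each $\infty$ contributing a factor
$L^2$. Its image is a dense subset of $Z_\tau$. Hence any point of $Z_\tau$ is
the limit of the image of a $K$-point. Since $T_\tau$ is invariant under affine
transformations, we may rescale $L$ and $Q$, and add a multiple of $L^2$ to
$Q$, so that $L^2$ and $Q$ have coefficients in $R$ and independent reductions.
As $T_\tau$ is complete, the limit is then in the image.
\end{proof}

\section{The number of components}\label{number}

We return to the setting of \S\ref{higher}, and put $s=n-r$. An element of $E$
is a polynomial function $F$ of an $(n+1)\times s$ matrix $M$, such that
$F(MB)=\det(B)^dF(M)$ for $B\in\GL(s)$. We use the affine chart $\Abb^k$ of the
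Grassmannian given by the matrices $\binom 1\xi$, where $1$ is the identity of
size $s$ and $\xi$ has size $(r+1)\times s$.

\subsection{The upper bound}
Let $\pi(F)$ be the Taylor polynomial of degree $e$ of $F\binom1\xi$ at
$\xi=0$. Then $\pi$ defines a linear projection of $\Pbb^N$.

\begin{lemma}\label{jets}
For every component $Z$ of $\Lim(\cC)$, the restriction of $\pi$ to $Z$ is
defined, and is an immersion, at a general point.
\end{lemma}

\begin{proof}
Let $[F]\in Z^\circ$, and let $T\subset E$ be the tangent space at $F$ to the
cone over $Z$. It is a space of dimension $e+1$ of polynomials on $\Abb^k$. For
$m\gg0$, restriction to the curve
$\lambda\mapsto(\lambda,\lambda^m,\dots,\lambda^{m^{k-1}})$ is injective on
$T$. So the Wronskian of a basis of $T$ is nonzero at some point of this curve.
At that point, no nonzero element of $T$ vanishes to order greater than $e$.
Since $G$ is transitive on the Grassmannian and preserves $Z^\circ$, we may
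translate $F$ so that the point is $\xi=0$. Then $\pi$ is injective on $T$.
This is an open condition on $[F]\in Z^\circ$.
\end{proof}

We can now prove Theorem~\ref{general}~(c). Let $H\subset\Pbb^N$ be defined by
$e$ general linear combinations of the coefficients of $\pi(F)$. By
Lemma~\ref{jets} and Bertini's theorem, $H$ meets each $Z$ transversally at some
point of $Z^\circ$. By Lemma~\ref{count}, $\sum m_Z$ is at most the number of
isolated solutions $\alpha\in G(K)$ of $\cC\circ\alpha\in H$, counted with
multiplicities.

Write $\alpha=(M_1\,|\,M_2)$, where $M_1$ has $s$ columns. After replacing
$\cC$ by a general translate, we may assume that for each of these solutions
the top $s\times s$ block $B$ of $M_1$ is invertible, and the first entry of
$M_2$ is nonzero. Normalize this entry to $1$, and write $M_1=\binom1pB$. We use
as coordinates on $G$ the $k$ entries of $p$, and the $e-k$ remaining entries
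of $M_2$ and $B^{-1}$. If $F$ is the Chow form of $\cC$, then
$$(F\circ\alpha)\binom1\xi=F(M_1+M_2\,\xi)
=\det(B)^d\,F\left(\binom1p+M_2\,\xi\,B^{-1}\right)\quad.$$
Only terms of degree at most $e$ in $\xi$ enter the equations. After dividing
by $\det(B)^d$, we therefore have $e$ equations of degree at most $sd$ in the
first group of coordinates, and at most $2e$ in the second. By B\'ezout's
theorem on $\Pbb^k\times\Pbb^{e-k}$ (\cite{Fu}, \S12.2), the number of isolated
solutions, with multiplicities, is at most
$$\binom ek\,(sd)^k\,(2e)^{e-k}\quad.$$
This is the stated bound. It bounds the number of rigid models by
Theorem~\ref{general}~(a).\qed

\subsection{The exponent is optimal}
Finally, we prove Theorem~\ref{general}~(d). Let $m=\lfloor d/2\rfloor>k$, and
let $\Pi_1,\dots,\Pi_m$ be general complex $r$-planes. Their Chow forms $F_i$
define general translates of an ample divisor on the Grassmannian. By Kleiman's
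transversality theorem (\cite{Fu}, Appendix~B.9), any $k$ of these divisors
meet transversally, in a nonempty finite set which the others avoid. So the set
$\Sigma$ of all these intersection points has at least $\binom mk$ elements.

Let $\Pi_i'$ be the image of $\Pi_i$ under $1+tB_i$, where $B_i$ is a general
complex matrix. Its Chow form is $F_i+tF_i^{(1)}+\cdots$. Since $G$ is
transitive on the Grassmannian, $F_i^{(1)}$ is nonzero at those points of
$\Sigma$ where $F_i$ vanishes. Let $\cC=\sum(\Pi_i+\Pi_i')$; if $d$ is odd, add
one more general $r$-plane.

Fix a point of $\Sigma$, lying say on the first $k$ divisors, and choose
coordinates in which it is $\xi=0$. Let $\alpha$ be the diagonal germ with $s$
entries $1$ followed by $r+1$ entries $t$. It acts on the chart by
$\xi\mapsto t\xi$. The Chow form of $\lim\cC\circ\alpha$ therefore restricts to
a nonzero multiple of
$$\prod_{i=1}^k\lambda_i(\xi)\bigl(\lambda_i(\xi)+c_i\bigr)\quad,$$
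where the $\lambda_i$ are independent linear forms and $c_i\ne0$. The remaining
planes tend to the $r$-plane $\Pi_\infty$ whose divisor is the complement of
the chart.

The identity component of the stabilizer of this limit preserves each of its
planes. Since it preserves $\Pi_\infty$, it acts faithfully on $\Abb^k$ by
affine transformations. Since it preserves the hyperplanes $\lambda_i=0$ and
$\lambda_i=-c_i$, it fixes every $\lambda_i$. Hence it is trivial, and the
model of $\alpha$ is rigid. By semicontinuity, $\cC$ has finite stabilizer.

The image of the matrix $\alpha(0)$ depends only on the model, and it is the
$(n-r-1)$-plane given by the chosen point of $\Sigma$. So distinct points of
$\Sigma$ give distinct rigid models. This completes the proof of
Theorem~\ref{general}.\qed

\begin{thebibliography}{99}

\bibitem{AF00}
P.~Aluffi and C.~Faber.
Linear orbits of arbitrary plane curves.
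{\em Michigan Math. J.}, 48:1--37, 2000.

\bibitem{AFsmall}
P.~Aluffi and C.~Faber.
Plane curves with small linear orbits, I.
{\em Ann. Inst. Fourier (Grenoble)}, 50:151--196, 2000.

\bibitem{AFI}
P.~Aluffi and C.~Faber.
Limits of PGL(3)-translates of plane curves, I.
{\em J. Pure Appl. Algebra}, 214:526--547, 2010.

\bibitem{AFII}
P.~Aluffi and C.~Faber.
Limits of PGL(3)-translates of plane curves, II.
{\em J. Pure Appl. Algebra}, 214:548--564, 2010.

\bibitem{Fu}
W.~Fulton.
{\em Intersection theory.}
Springer-Verlag, Berlin, 1984.

\bibitem{Gh}
A.~Ghizzetti.
Sulle curve limiti di un sistema continuo $\infty^1$ di curve piane
omografiche.
{\em Memorie R. Accad. Sci. Torino (2)}, 68:124--141, 1936.

\bibitem{Go}
R.~Gotou.
Chow quotient moduli space of dynamical systems on the projective line and
rescaling limits.
arXiv:2609.07668.

\bibitem{HM}
J.~Harris and I.~Morrison.
{\em Moduli of curves.}
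Springer-Verlag, New York, 1998.

\bibitem{Hu}
Y.~Hu.
Topological aspects of Chow quotients.
{\em J. Differential Geom.}, 69:399--440, 2005.

\bibitem{Ka}
M.~Kapranov.
Chow quotients of Grassmannians, I.
In {\em I.~M.~Gelfand Seminar}, Adv. Soviet Math.~16, Part~2, pages 29--110.
Amer. Math. Soc., 1993.

\bibitem{KT}
S.~Keel and J.~Tevelev.
Geometry of Chow quotients of Grassmannians.
{\em Duke Math. J.}, 134:259--311, 2006.

\bibitem{LPT}
M.~Lee, A.~Patel, and D.~Tseng.
Equivariant degenerations of plane curve orbits.
arXiv:1903.10069.

\bibitem{PR}
A.~Parusi\'nski and G.~Rond.
The Abhyankar--Jung theorem.
{\em J. Algebra}, 365:29--41, 2012.

\bibitem{Sp}
D.~Speyer.
Tropical linear spaces.
{\em SIAM J. Discrete Math.}, 22:1527--1558, 2008.

\bibitem{SW}
K.~Stern and S.~Wewers.
Models of hypersurfaces and Bruhat--Tits buildings.
arXiv:2501.02638.

\end{thebibliography}

\end{document}
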